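# The sample size needed for goodness of fit tests of Markov random field models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many sites of one realization must be observed to test a Markov random field model against all fields with the same neighborhoods and pairwise dependence. For $q$ states and $k$ neighbors on $\mathbb Z^d$, $d\ge2$, the answer is $q^{2-2/k+o(1)}$. For four nearest neighbors it is $q^{3/2+o(1)}$. The exponent is the same for every simple or parametric null model with bounded potentials, and no mixing is assumed under either hypothesis. The threshold lies strictly between $q^{1+o(1)}$, which suffices against weakly interacting alternatives, and $q^2$, the order of the number of parameters. Above it, a test based on conclique residuals detects every fixed discrepancy in the conditional distributions. Below it, no test has power uniformly over even the most distant alternatives. The reason is that a random array is then determined by its frequencies of neighboring pairs.

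## 1. Introduction

A Markov random field (MRF) model describes spatial data through the distribution of each observation given its neighbors [2]. Such a model is usually fitted to a single realization, and it must be checked on that same realization. This paper asks how large the realization has to be.

We work on $\mathbb Z^d$ with a finite symmetric template $\mathcal M\subset\mathbb Z^d\setminus\{0\}$ that contains the $2d$ nearest neighbors of the origin. Put $k=|\mathcal M|$ and $\rho=\max_{e\in\mathcal M}\|e\|_\infty$. Observations take $q$ values, called *colors*. A *potential* $f$ is a family of real arrays $f_e(a,b)$, $e\in\mathcal M$, with $f_{-e}(b,a)=f_e(a,b)$. A *field with potential $f$* is any random field $Y$ whose full conditional distributions are

$$
\pi_s^f(a)\ \propto\ \exp\sum_{e\in\mathcal M}f_e\big(a,Y(s+e)\big). \tag{1.1}
$$

Single-site terms can be absorbed into $f$. For the nearest neighbor template, (1.1) covers every positive translation invariant Markov specification. The field need not be unique, stationary or mixing. Its conditional law on a finite set, given the rest, is proportional to the exponential of the sum of $f$ over the neighboring pairs that meet the set [11, Theorem 1.33].

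Kaiser, Lahiri and Nordman [15] built goodness of fit (GOF) tests from residuals over *concliques*, which are sets of mutually nonneighboring sites. Their aim was an omnibus assessment of the model. They derived null distributions and examined power by simulation. Their statistics depend only on the marginal distribution of the residuals. If the null model is independent and uniform, for instance, any field with uniform one-site marginals has uniformly distributed residuals. This leaves open when an omnibus test exists.

Null distributions are available without mixing [7, 10, 13], and there are exact conditional tests [3, 16]. Power from one realization has been studied for parametric alternatives [18] and for Gaussian fields in white noise [1]. Daskalakis, Dikkala and Kamath [9] treat general Ising alternatives, but use independent replicates. For independent data, testing a distribution on $M$ cells takes of order $\sqrt M$ observations [19]. For a symmetric Markov chain on $q$ states, one trajectory of length about $q$ suffices [6, 8]; see [21] for other chains and distances. Since (1.1) has of order $q^2$ parameters, these results suggest that about $q$ sites should be enough.

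We show that this is false for spatial data. When $d\ge2$, the critical number of sites is $q^{\gamma_*+o(1)}$, where

$$
\gamma_*=2-\frac2k .
$$

Theorem 4.2 gives a consistent test above this threshold, and Theorem 4.3 shows that none exists below it.

The exponent comes from a reconstruction problem related to the shotgun assembly of jigsaws and lattice labelings [5, 17, 22]. That work asks whether a given collection of pieces can be reassembled in another way. Our lower bound has to exclude all other stationary fields, and these may use a piece repeatedly. Our upper bound has to show that no positive fraction of the pieces can be located.

Section 2 defines the residuals and states the reconstruction theorem. Section 3 describes the tests, and Section 4 gives the main results. Section 5 contains concluding remarks. Sections 6 and 7 prove the lower and upper bounds.

## 2. Residuals and tiles

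### 2.1. Concliques and residuals

The field is observed on $\mathcal S=\{1,\dots,n\}^d$, which has $N=n^d$ sites. Let $\mathcal S^{\rm int}$ be the set of sites whose neighbors all lie in $\mathcal S$. The residue classes modulo $\rho+1$ partition $\mathcal S^{\rm int}$ into concliques $\mathcal C_j$, as in [15].

Write $\mathbf 1_a\in\mathbb R^q$ for the indicator vector of color $a$. For a hypothesized potential $f_\theta$ with conditionals $\pi^\theta_s$, the residual at $s$ is

$$
R(s)=\mathbf 1_{Y(s)}-\pi_s^\theta .
$$

Under the hypothesis, the residuals in a conclique are independent and centered given all sites outside it. We compare the residuals of sites that have a neighbor color in common:

$$
T_{je}(\theta)=\sum_{s\ne t\in\mathcal C_j}\mathbb I\{Y(s+e)=Y(t+e)\}\,\langle R(s),R(t)\rangle,\qquad e\in\mathcal M. \tag{2.1}
$$

This is a conditional form of the collision statistic of Goldreich and Ron [12].

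### 2.2. Tiles

An *edge* is a pair $\{s,s+e\}$ with $e\in\mathcal M$. Connectivity refers to these edges. A *tile* is a triple $(e,a,b)$, identified with $(-e,b,a)$. A *home* of this tile in an array $x$ is an edge $\{i,i+e\}$ with $x(i)=a$ and $x(i+e)=b$.

A heuristic count explains $\gamma_*$. A sample with $N\ll q^2$ contains a fraction $p\approx N/q^2$ of the possible tiles. When a new array is built from these tiles, each site has $q$ possible colors and faces $k/2$ constraints. New arrays should exist when $qp^{k/2}>1$, that is, when $N>q^{\gamma_*}$.

**Example 2.1.** On $\mathbb Z^2$, $\gamma_*=3/2$ for four nearest neighbors and $\g_*=7/4$ for eight. For six nearest neighbors on $\mathbb Z^3$, $\gamma_*=5/3$. For a Markov chain, $\gamma_*=1$.

The exponent also has a geometric meaning. Let $W$ be a finite set of edges with vertex set $V(W)$. A *slot* is a pair $(i,e)\in V(W)\times\mathcal M$. It is *open* if $\{i,i+e\}\notin W$. A subset of $V(W)$ is *complete* if, for every $e$, it contains a vertex whose $e$-slot is not open.

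**Lemma 2.1.** (a) *Each component of $W$ has at least $k\gamma_*$ open slots.* (b) *A complete set of $t$ vertices has at most $k(t-1)$ open slots.*

*Proof.* For each of the $k/2$ pairs $\pm e$, the edges of lag $\pm e$ divide the vertices of a component into paths, possibly of length zero. Each path has two open slots in the directions $\pm e$. There is a single path only if the vertices form an arithmetic progression with difference $\pm e$, and this happens for at most one pair. Hence there are at least $2k-2=k\gamma_*$ open slots. Part (b) is immediate. ∎

Let $x$ be an array on the torus $\mathbb T=(\mathbb Z/m\mathbb Z)^d$. For $V\subset\mathbb T$, let ${\rm comp}(V)$ be the number of components of $V$, and put ${\rm rep}(V)=|V|-|x(V)|$. Call $x$ *$(\gamma,J)$-generic* if

$$
{\rm rep}(V)\le\gamma\,{\rm comp}(V)\qquad\text{whenever }|V|\le J. \tag{2.2}
$$

Let $\nu_x$ be the law of the periodic field $x(\cdot+\tau)$, with $\tau$ uniform on $\mathbb T$. The *pair marginals* of a stationary field $Z$ are the laws of $(Z(0),Z(e))$, $e\in\mathcal M$.

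**Theorem 2.2.** *Let $d\ge2$ and $0<\gamma<\gamma_*$. There are $J$ and $m_0$, depending only on $\gamma$ and $\mathcal M$, with the following property. If $m\ge m_0$ and $x$ is $(\gamma,J)$-generic, then $\nu_x$ is the only stationary law with its pair marginals.*

## 3. Methodology: Goodness of fit tests

### 3.1. General setting

The null model is a family $\{f_\theta:\theta\in\Theta\}$, which may depend on $q$.

*Condition* (C.1): $\|f_\theta\|_\infty\le B$ for all $\theta$ and $q$.

*Condition* (C.2): For each $r>0$, the family has an $r$-net in the supremum norm whose size is bounded uniformly in $q$.

Condition (C.2) holds for simple hypotheses and for uniformly Lipschitz parametrizations over a compact subset of $\mathbb R^p$. Condition (C.1) allows phase transitions. With $K=e^{2kB}$, it gives

$$
1/(Kq)\le\pi_s^\theta(a)\le K/q. \tag{3.1}
$$

An alternative is any field of the form (1.1), with an arbitrary potential $f$. Its discrepancy from the model is

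$$
\Delta_\theta=\frac1{|\mathcal S^{\rm int}|}\sum_{s\in\mathcal S^{\rm int}}\|\pi_s^f-\pi_s^\theta\|_{\rm TV},\qquad \Delta=\inf_\theta\Delta_\theta .
$$

We evaluate the discrepancy on the observed region because a field with several phases may agree with the model in one of them. The risk of a test $\phi$, where $\phi=1$ means rejection, is

$$
\mathcal R(\phi,\varepsilon)=\sup_P E_P\phi+\sup_Q E_Q\big[(1-\phi)\,\mathbb I\{\Delta\ge\varepsilon\}\big].
$$

Here $P$ ranges over all fields with a null potential, and $Q$ over all alternatives.

### 3.2. Testing a simple null hypothesis

First suppose that

$$
q^\gamma\le N\le2q^\gamma,\qquad \gamma=\gamma_*+\eta<2,\quad\eta>0. \tag{3.2}
$$

Put $A=N/q$. The test depends on a small constant $\delta>0$ and a large integer $L$.

The *class* $[y]$ of an array $y$ on $\mathcal S$ consists of the arrays that agree with $y$ off $\mathcal S^{\rm int}$ and contain each tile the same number of times. Every field (1.1) is uniform on each class. The exact tests of [3] rest on the same kind of invariance.

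Let $E_L$ be the set of edges meeting $\{1,\dots,L\}^d$, and let $\partial_L=O(L^{d-1})$ be the number of their endpoints outside that cube. A *scheme* assigns to each edge of $E_L$ one of its translates in $\mathcal S$. It is *valid* if, whenever edges of $E_L$ share an endpoint, the corresponding endpoints of their translates have the same color in $Y$.

The test retains $\theta$ when all of the following hold.

- **(T1)** No color occurs more than $2KA$ times.
- **(T2)** $T_{je}(\theta)\le\delta^2A^2/10$ for all $j$ and $e$.
- **(T3)** $|[Y]|\ge q^{\eta kN/2-N/L}$.
- **(T4)** For every $F\subset E_L$, each assignment of translates to $F$ extends to at most $q^{\eta(|E_L|-|F|)+\partial_L+1}$ valid schemes.

Checks (T3) and (T4) certify that the tiles of $Y$ can be rearranged in many ways, and that fixing some of them removes most rearrangements.

### 3.3. Testing a composite null hypothesis

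Now let $N\ge q^{\gamma_*+\eta}$, and put $\eta_0=\min(\eta/2,1/k)$. Cover all but $o(N)$ sites of $\mathcal S$ by disjoint cubes of side $\lceil q^{(\gamma_*+\eta_0)/d}\rceil$. For each $\theta$ in an $r$-net of the model, apply the test of Section 3.2, with $\eta_0$ in place of $\eta$, to every cube. Retain the model if some $\theta$ in the net is rejected on at most a fraction $\varepsilon/4$ of the cubes.

## 4. Asymptotic results

### 4.1. Asymptotic framework

We let $q\to\infty$ and $n\to\infty$, with $\mathcal M$, $B$, $\eta$ and $\varepsilon$ fixed. Conditions (C.1) and (C.2) are assumed throughout.

### 4.2. Results for the simple testing problem

**Theorem 4.1.** *Let $d\ge1$ and assume (3.2). For each $\varepsilon>0$ there are $\delta$, $L$ and $r>0$ such that the following hold, uniformly in $\theta$.*

(a) *$P(\theta\text{ is rejected})\to0$, uniformly over fields whose potential satisfies $\|f\|_\infty\le B$ and $\|f-f_\theta\|_\infty\le r$.*

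(b) *$\sup_Q Q(\theta\text{ is retained},\ \Delta_\theta\ge\varepsilon)\to0$.*

### 4.3. Results for the composite testing problem

**Theorem 4.2.** *Let $d\ge1$ and $N\ge q^{\gamma_*+\eta}$. For each $\varepsilon>0$, the test $\phi$ of Section 3.3, with suitable constants, satisfies $\mathcal R(\phi,\varepsilon)\to0$.*

**Theorem 4.3.** *Let $d\ge2$ and $N\le q^{\gamma_*-\eta}$, and let $P$ be any stationary field of the null model. There are finitely many stationary alternatives $Q_x$ such that*

(a) *under each $Q_x$, $\Delta\ge1-(K+1)/q$ with probability at least $1-1/q$;*

(b) *on $\mathcal S$, a mixture of the $Q_x$ is within $o(1)$ of $P$ in total variation.*

*Consequently, $\inf_\phi\mathcal R(\phi,\varepsilon)\to1$ for every $\varepsilon<1$.*

### 4.4. Weak interactions and continuous data

The additional sample size is due entirely to strongly interacting alternatives.

**Theorem 4.4.** *Suppose that $N/(q\log q)\to\infty$. Restrict the alternatives to those whose conditional probabilities are at most $p_q$, where $p_q=o(N/q^2)$. Retain the model if (T1) and (T2) hold on $\mathcal S$ for some $\theta$ in an $r$-net. For suitable $\delta$ and $r$, the risk of this test tends to zero.*

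In particular, $N=q^{1+\eta}$ suffices in every dimension when the alternatives satisfy $\|f\|_\infty=o(\log q)$.

For continuous data, the threshold gives the finest resolution at which a model can be checked. Let the state space be $[0,1]$, and read (1.1) as a density.

**Corollary 4.5.** *Let $d\ge2$. Suppose that the null potentials are bounded by $B$ and are $B$-Lipschitz on $[0,1]^2$. Let the alternatives have arbitrary potentials that are constant on the cells of the regular $q\times q$ grid. For $0<\varepsilon<1$, the minimax risk tends to $0$ if $N\ge q^{\gamma_*+\eta}$, and to $1$ if $N\le q^{\gamma_*-\eta}$.*

Thus a four nearest neighbor model can be checked down to a resolution of $N^{-2/3+o(1)}$, and no further.

## 5. Conclusions

For a Markov chain, Theorem 4.2 shows that $q^{1+o(1)}$ observations suffice with no assumption on the alternative. For spatial data, dropping such assumptions raises the required sample size from $q^{1+o(1)}$ or less to $q^{2-2/k+o(1)}$. As the neighborhood grows, this approaches the number of parameters.

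The results have three limitations. They identify the exponent but not the lower order factor. They require bounded null potentials and pairwise dependence. Finally, although (T1), (T2) and (T4) can be checked in polynomial time, we know of no such method for (T3). By Theorem 4.4 with $p_q=1$, the residual test alone handles all alternatives when $N/q^2\to\infty$. Whether a polynomial time test attains the exponent $\gamma_*$ is open.

## 6. Proofs of the lower bounds

Below, $C$ denotes constants that do not depend on $q$, $N$ or the alternative.

We use the following consequence of (3.1). Let an equivalence relation on finitely many sites have *rank* $t$, meaning that the number of sites exceeds the number of classes by $t$. Conditioning on one representative from each class gives

$$
P(Y\text{ is constant on each class})\le(K/q)^t. \tag{6.1}
$$

### 6.1. Proof of Theorem 2.2

The vertex sets below have size bounded in terms of $\gamma$ and $\mathcal M$. We take $J$ larger than these bounds. We take $m_0$ so large that connected sets of this size lift to $\mathbb Z^d$, so that Lemma 2.1 applies on $\mathbb T$.

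A vertex of a set $V$ is *repeated* if another vertex of $V$ has its color. The number of repeated vertices is at most $2\,{\rm rep}(V)$. An array $z$ on $\mathbb Z^d$ is *allowed* if each of its tiles has a home in $x$. Put $B_r=\{s:\|s\|_\infty\le r\rho\}$.

**Step 1: An allowed array is locally close to a translate of $x$.** We show that there is a constant $C_1$ such that, for any fixed large $r_0$, an allowed $z$ agrees with some translate of $x$ at all but $C_1$ sites of $B_{r_0}$.

Fix one home for each tile. Let $W_r$ be the set of chosen homes of the tiles of $z$ inside $B_r$, and put $V_r=V(W_r)$. Call a vertex of $V_r$ *fresh* if its color is not in $z(B_{r-1})$. Let $n_r$ be the number of repeated vertices of $V_r$, and let $o_r$ be the number of open slots at vertices that are not fresh.

The vertices having a given color in $z(B_{r-1})$ form a complete set. Hence ${\rm rep}(V_r)\ge o_r/k$ by Lemma 2.1(b). Choose $\omega\in(0,1)$ with $\gamma_1=(1-\omega)\gamma_*>\gamma$. If $W_r$ has $c_r$ components, then (2.2) gives

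$$
\gamma c_r\ge{\rm rep}(V_r)\ge(1-\omega)\,o_r/k+\omega n_r/2. \tag{6.2}
$$

Call a component *light* if it has fewer than $4/\omega$ repeated vertices. Let $a_r$ be the number of light components that contain a fresh vertex. Every other component contributes at least $\gamma_1$ to the right side of (6.2). Indeed, it is either not light and contributes at least $2$, or it has no fresh vertex and Lemma 2.1(a) applies. Thus $\gamma c_r\ge\gamma_1(c_r-a_r)$, and

$$
a_r\ge1,\qquad n_r\le2\gamma c_r\le Ca_r. \tag{6.3}
$$

The tile of $z$ on an edge $\{s,s+e\}$ has a chosen home $\{s+\tau,s+e+\tau\}$. Call $\tau\in\mathbb T$ the *offset* of the edge. A *grain* is a component of the set of edges in $B_r$ with a given offset. Translation by its offset maps a grain injectively into one component of $W_r$. A site shared by two grains is mapped to a repeated vertex, because the two offsets differ.

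A grain mapped into a light component therefore has fewer than $4/\omega$ shared sites. These include all of its sites that have a nearest neighbor in $B_r$ outside the grain. For $d\ge2$, the isoperimetric inequality in a cube [4] states that

$$
\min(|S|,|B_r\setminus S|)\le C|\partial S|^{d/(d-1)},
$$

where $\partial S$ is the inner boundary of $S$ relative to $B_r$. So such a grain either has at most $C_1$ sites or misses at most $C_1$ sites of $B_r$, with $C_1$ independent of $r$.

Suppose that for all $r\in[r_0,r_1]$ every grain misses more than $C_1$ sites. Then the grains mapped into light components have at most $C_1$ sites, and each of them has a shared site. Every vertex of a light component is consequently within graph distance $C_1$ of a repeated vertex.

For each $r'\in[r_0,r]$, select a fresh vertex from every component counted by $a_{r'}$. The selected vertices are distinct, since vertices that are fresh at different radii have different colors. A repeated vertex of $V_{r'}$ remains repeated in $V_r$. By (6.3),

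$$
1\le\sum_{r'=r_0}^r a_{r'}\le Cn_r\le Ca_r,\qquad r_0\le r\le r_1 .
$$

The sum therefore grows exponentially in $r$. It is also at most $|V_r|\le k|B_r|$, which is a contradiction for large $r_1$. So some grain, at some radius $r\ge r_0$, misses at most $C_1$ sites. This proves the claim.

**Step 2: The translate is global.** Apply Step 1 to all translates of $B_{r_0}$. Suppose that two cubes, equal or differing by a unit shift, yield offsets $\tau\ne\tau'$, and let $D$ be their intersection. The set $(D+\tau)\cup(D+\tau')$ has at most two components and at least $|D|-2C_1$ repeated vertices. This violates (2.2) if $r_0$ is large.

Hence there is a unique $\tau(z)$ such that $z$ differs from $x(\cdot+\tau(z))$ at no more than $C_1$ sites in each translate of $B_{r_0}$. Taking $r_0>C_1$, every component of the set of disagreements has at most $C_1$ sites.

**Step 3: The pair marginals link the defects.** Let $Z$ be stationary with the pair marginals of $\nu_x$. Then $Z$ is almost surely allowed, and $\tau(Z)$ is uniform on $\mathbb T$ by stationarity.

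A *defect* is a set $D\subset\mathbb T$ with a recoloring $\zeta$ of $D$ that arises with positive probability from a component of disagreements, translated by $\tau(Z)$. Its tiles are those on the edges meeting $D$, using $\zeta$ on $D$ and $x$ elsewhere. It suffices to prove that there are no defects.

Every tile $(e,a,b)$ of a defect has a home that meets some defect. To see this, write

$$
P\big((Z(0),Z(e))=(a,b)\big)=m^{-d}\sum_{i\in\mathbb T}P\big((Z(0),Z(e))=(a,b)\mid\tau(Z)=i\big).
$$

If no home met a defect, each home would contribute $1$ to the sum. By stationarity, the defect containing the tile would contribute a further positive term. The probability would then exceed its value under $\nu_x$.

For each tile of a defect, fix such a home and a defect that it meets.

**Step 4: There are no defects.** We track the quantity $\gamma\,{\rm comp}-{\rm rep}$, in the manner of the extension counts of Shelah and Spencer [20].

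Suppose that a defect exists, and let $\mathcal F_0$ consist of it alone. Form $\mathcal F_{t+1}$ by adding to $\mathcal F_t$ the defects fixed in Step 3 for the tiles of its members. Let $U_t$ consist of the sites of the defects in $\mathcal F_t$ together with their neighbors. The chosen homes of the tiles of $\mathcal F_t$ lie in $U_{t+1}$.

Let $U'$ be the union of the components of $U_{t+1}$ that meet $U_t$, and let $j$ be the number of other components. Let $W$ be the set of chosen homes of tiles of $\mathcal F_t$ that lie outside $U'$. Each of the $j$ components contains such a home, so $W$ has at least $k\gamma_*j$ open slots.

Consider a color $a$ carried by $t_a\ge1$ vertices of $V(W)$.

- If $a\in x(U')$, adjoining these vertices to $U'$ increases ${\rm rep}$ by $t_a$.
- Otherwise $a\notin x(U_t)$, so $a$ is a value of the recoloring of a member of $\mathcal F_t$. The $k$ tiles at that site have their homes in $W$. The $t_a$ vertices thus form a complete set, and they increase ${\rm rep}$ by $t_a-1$.

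In both cases the increase is at least $1/k$ times the number of open slots at these vertices. Since ${\rm rep}$ is monotone,

$$
{\rm rep}(U_{t+1})\ge{\rm rep}(U_t)+\gamma_*j,\qquad {\rm comp}(U_{t+1})\le{\rm comp}(U_t)+j .
$$

The quantity $\gamma\,{\rm comp}(U_t)-{\rm rep}(U_t)$ starts at a value at most $\gamma$ and stays nonnegative. Hence $j=0$ for some $t\le1+\gamma/(\gamma_*-\gamma)$.

For this $t$, every component of $U_{t+1}$ contains a defect $(D,\zeta)\in\mathcal F_t$. In each of the $2d$ coordinate directions, take an extreme site $i'$ of $D$ and the next site $i$ beyond it. These $2d$ sites $i$ are distinct. The tile of the defect on $\{i,i'\}$ has a home in $U_{t+1}$. This home is not $\{i,i'\}$, since $\zeta(i')\ne x(i')$, so $i$ is repeated in $U_{t+1}$. Therefore

$$
{\rm rep}(U_{t+1})\ge d\,{\rm comp}(U_{t+1})\ge2\,{\rm comp}(U_{t+1}),
$$

which contradicts (2.2). ∎

### 6.2. Proof of Theorem 4.3

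Choose $\gamma_*-\eta<\gamma'<\gamma<\gamma_*$ and put $m=\lfloor q^{\gamma'/d}\rfloor$, so that $n/m\to0$. Let $X$ be a sample from $P$ on $\{1,\dots,m\}^d$, regarded as an array on $\mathbb T$.

There are at most $Cm^{dc}$ sets with at most $J$ sites and $c$ components. By (6.1), each violates (2.2) with probability at most $Cq^{-\gamma c}$. Thus $X$ is generic with probability $1-O(q^{\gamma'-\gamma})$.

A uniformly placed window of side $n$ wraps around the torus with probability at most $dn/m$. Since $P$ is stationary, the mixture of the $\nu_X$ over generic $X$ is within $o(1)$ of $P$ on $\mathcal S$.

Fix a generic $x$. We approximate $\nu_x$ by fields of the form (1.1), using a convexity argument of the kind introduced by Israel [14]. The pair marginals $\mu$ of stationary laws form a compact convex set of finite dimension. The largest entropy rate $s(\mu)$ compatible with $\mu$ is attained, and it is concave in $\mu$. At a point of the relative interior, $s$ has a supergradient. A law attaining $s(\mu)$ there maximizes entropy rate plus mean potential, for some potential $f$. By the variational principle [11, Theorem 15.39], it is a field with potential $f$.

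Let $\mu$ tend to the pair marginals of $\nu_x$ through the relative interior. By compactness and Theorem 2.2, the corresponding fields converge weakly to $\nu_x$.

No two sites of $x$ have the same configuration of neighbor colors. Otherwise the two sites and their neighbors would form either two components with ${\rm rep}\ge k\ge4$, or one component with ${\rm rep}\ge k/2\ge2$.

We may therefore choose an approximating field $Q_x$ with two properties. It is within $1/q$ of $\nu_x$ on $\mathcal S$. And at every neighbor configuration occurring in $x$, it gives conditional probability at least $1-1/q$ to a single color. This proves (b), and (a) follows from (3.1).

For any test, (a) and (b) give $\max_xE_{Q_x}[(1-\phi)\mathbb I\{\Delta\ge\varepsilon\}]\ge1-E_P\phi-o(1)$. The test $\phi\equiv1$ has risk $1$. ∎

## 7. Proofs of the upper bounds

### 7.1. Proof of Theorem 4.1(a)

**(T1).** Each color count is stochastically smaller than a ${\rm Binomial}(N,K/q)$ variable. So (T1) fails with probability at most $qe^{-KA/3}$.

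**(T2).** Use the true potential in (2.1), and condition on the sites outside $\mathcal C_j$. The terms for distinct unordered pairs are centered and uncorrelated, and $E\langle R(s),R(t)\rangle^2\le K/q$. Also $P(Y(s+e)=Y(t+e))\le K/q$. Hence $ET_{je}^2\le2K^2A^2=o(A^4)$.

Changing the potential by $r$ changes each $\langle R(s),R(t)\rangle$ by at most $Cr/q$. On (T1), it changes $T_{je}$ by at most $CrA^2$. It suffices to take $Cr<\delta^2/20$.

**(T3).** The number of classes is at most

$$
q^{|\mathcal S\setminus\mathcal S^{\rm int}|}\binom{N+q^2}{N}^{k/2}\le e^{CN}q^{(2-\gamma)kN/2}.
$$

Each array has probability at most $(K/q)^N$. Since $(\eta+2-\gamma)k/2=1$, (T3) fails with probability at most $e^{CN}q^{-N/L}$.

**(T4).** Fix an assignment on $F$, and let $X$ be its number of valid extensions. For a fixed integer $p$, expand $EX^p$ as a sum over $p$-tuples of schemes. Validity of a tuple means that $Y$ is constant on the classes of a certain equivalence relation. We bound the rank of this relation by adding the schemes one at a time.

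Call a component of the image of the current scheme *free* if it shares no vertex with the images of earlier schemes or of $F$. The number $c$ of free components is at most $|E_L|-|F|$. There are at most $CN^c$ schemes with $c$ free components.

Group the vertices of the free components according to the identifications made by the current scheme. Consider a group of $t$ vertices.

- If the group is identified with a vertex outside the free components, it adds $t$ to the rank.
- Otherwise it adds $t-1$. In this case it is complete, unless it corresponds only to endpoints outside $\{1,\dots,L\}^d$. There are at most $\partial_L$ such exceptional groups.

By Lemma 2.1, the rank increases by at least $\gamma_*c-\partial_L$. Thus (6.1) gives

$$
EX^p\le Cq^{p\{\eta(|E_L|-|F|)+\partial_L\}}.
$$

The bound in (T4) therefore fails for this assignment with probability at most $Cq^{-p}$. There are at most $(N+1)^{|E_L|}\le Cq^{2|E_L|}$ partial assignments. Take $p=2|E_L|+1$. ∎

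### 7.2. Pair residuals control the conditional distributions

The next lemma holds with no bound on the alternative potential.

**Lemma 7.1.** *Let $Z$ be a random array on $B_4$. Suppose that, given the other sites, $Z$ has on $B_2$ the conditional law of a field with potential $f$. Suppose also that*

$$
\big\|E\big[(\mathbf 1_{Z(u)}-\pi_u^\theta)\otimes\mathbf 1_{Z(u+e)}\big]\big\|_1\le\delta,\qquad u\in B_3,\ e\in\mathcal M. \tag{7.1}
$$

*Then $E\|\pi_0^f-\pi_0^\theta\|_{\rm TV}\to0$ as $\delta\to0$, uniformly in $q$, $f$, $\theta$ and $Z$.*

*Proof.* We argue along a sequence with $\delta\to0$. Constants depend only on $\mathcal M$ and $B$. Put $t=\log(1/\delta)$ and $h=f-f_\theta$, and let $\lambda$ be the uniform law on colors.

By (7.1) and (3.1), for $u\in B_3$ the law of $Z(u)$ is within $\delta$ of a law whose $\lambda$-density lies in $[1/K,K]$. Likewise, for an edge in $B_3$ and any set $\mathcal A$ of color pairs,

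$$
K^{-2}\lambda^2(\mathcal A)-C\delta\le P\big((Z(u),Z(u+e))\in\mathcal A\big)\le K^2\lambda^2(\mathcal A)+C\delta. \tag{7.2}
$$

For $\Lambda\subset B_2$, let $H_\Lambda$ be the sum of $h$ over the edges meeting $\Lambda$, and put $\mathcal Z_\Lambda=\int e^{H_\Lambda}\,d\lambda^\Lambda$. The conditional density of $Z$ on $\Lambda$ is at most $Ce^{H_\Lambda}/\mathcal Z_\Lambda$. Therefore

$$
P\big(H_\Lambda(Z)<\log\mathcal Z_\Lambda-t\big)\le C\delta. \tag{7.3}
$$

A *change of gauge* replaces $h_e(a,b)$ by $h_e(a,b)-\varphi_e(a)-\varphi_{-e}(b)$, where $\sum_e\varphi_e$ is constant. It leaves all conditional laws unchanged.

Fix a small constant $\alpha>0$. Let $S_*$ be the infimum of those $S\ge t$ for which, in some gauge,

$$
\lambda^2(|h_e|>S)\le\alpha^4/k\quad\text{for all }e. \tag{7.4}
$$

Choose a gauge and an $S\in[t,2S_*]$ satisfying (7.4). We first show that $|h_e|\le CS$ off a set of measure $O(\delta)$ in a suitable gauge. We then show that $S=O(t)$.

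Call a set $G$ of colors *$(S',\beta)$-good* if $\lambda(G^c)\le\beta$ and $\lambda\{b:|h_e(a,b)|>S'\}\le\beta$ for all $a\in G$ and all $e$. Suppose that $S'\ge1$ and that $\beta$ is below a small constant. By (7.2), with probability at least $3/4$, the colors on $B_3\setminus B_2$ lie in $G$ and $H_{B_2}(Z)\le CS'$. So for some boundary condition with colors in $G$, the event $H_{B_2}\le CS'$ has conditional probability at least $1/2$. For that boundary condition,

$$
\mathcal Z_{B_2}\le e^{CS'}. \tag{7.5}
$$

*Step 1: Almost all colors can be made good.* By (7.4) and Markov's inequality, there is an $(S,\alpha^2)$-good set $G$. Choose $\psi_e(a)$ so that

$$
\lambda\{h_e(a,\cdot)>\psi_e(a)\}\le\alpha\le\lambda\{h_e(a,\cdot)\ge\psi_e(a)\}.
$$

Take the boundary condition of (7.5), and put an arbitrary color $a$ at the origin. Fill the rest of $B_2$ one site at a time with colors in $G$. Require $|h|\le S$ on the edges not containing the origin, and $h_e(a,\cdot)\ge\psi_e(a)$ at the site $e\in\mathcal M$. At each step the available colors have measure at least $\alpha-(k+1)\alpha^2\ge\alpha/2$. Hence $\int\exp(\sum_e\psi_e)\,d\lambda\le e^{CS}$. Since $S\ge t$,

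$$
\sum_e\psi_e(a)\le CS \tag{7.6}
$$

outside a set of measure $\delta$.

If all neighbors of the origin have colors in $G$, then $\mathcal Z_{\{0\}}\ge e^{-kS}/2$. By (7.3), the event

$$
\mathcal E=\Big\{Z(e)\in G\text{ for all }e,\ \ \sum_eh_e(Z(0),Z(e))<-CS\Big\}
$$

has probability $O(\delta)$.

Call $a$ *regular* if it satisfies (7.6), $P(Z(0)=a)>0$, and the following hold given $Z(0)=a$. The event $\mathcal E$ has probability at most $\alpha$, and each $Z(e)$ has a law within $\alpha$ of one with density in $[1/K,K]$. By Markov's inequality and (7.1), applied at the site $e$ with lag $-e$, the colors that are not regular have measure $O(\delta)$.

Given a regular $Z(0)=a$, with probability at least $1-C_2\alpha$ we have $Z(e)\in G$ and $h_e(a,Z(e))\le\psi_e(a)$ for all $e$, while $\mathcal E$ fails. Here $C_2$ does not depend on $\alpha$. On this event, (7.6) forces

$$
\Big|\sum_e\psi_e(a)\Big|\le CS,\qquad |h_e(a,Z(e))-\psi_e(a)|\le CS\quad\text{for all }e .
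$$

Thus $|h_e(a,b)-\psi_e(a)|\le CS$ for all $b$ outside a set of measure $K(C_2+1)\alpha$.

Change gauge using $\varphi_e=\psi_e-k^{-1}\sum_{e'}\psi_{e'}$. On $G$ we have $|\psi_e|\le S$, and so $|\varphi_e|\le2S$. In the new gauge, the regular colors therefore form a $(CS,C_3\alpha)$-good set, with $C_3$ independent of $\alpha$.

*Step 2: The tails are short.* Apply (7.5) with the set of regular colors, which is possible for small $\alpha$. Put any two regular colors on $\{0,e\}$. Fill the rest of $B_2$ with regular colors so that $|h|\le CS$ on all other edges. At each step at least half of the colors are available. So the integral of $e^{h_e}$ over regular pairs is at most $e^{CS}$. It follows that $h_e\le CS$ off a set of measure $O(\delta)$.

With probability $1-O(\delta)$, all neighbors of the origin are regular, and then $\mathcal Z_{\{0\}}\ge e^{-CS}$. By (7.2) and (7.3), with probability $1-O(\delta)$ each $h_e(Z(0),Z(e))$ is at most $CS$ and their sum is at least $-CS$. On this event each term is at least $-CS$. Another use of (7.2) gives

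$$
\lambda^2(|h_e|>CS)=O(\delta).
$$

Let $g$ be $h$ truncated at these levels $\pm CS$.

*Step 3: The conditionals are close relative to $S$.* For $u\in B_1$, put $\Phi_u(a)=\sum_eg_e(a,Z(u+e))$. Let $\mathcal N$ be the set of colors $a$ for which no term is truncated. Both $E\pi_u^f(\mathcal N^c)$ and $E\pi_u^\theta(\mathcal N^c)$ are $O(\delta)$. By (7.1), $E(\pi_u^f\Phi_u-\pi_u^\theta\Phi_u)=O(\delta S)$. Hence

$$
E\iint_{\mathcal N\times\mathcal N}\big(\Phi_u(a)-\Phi_u(a')\big)\,\pi_u^f(da)\,\pi_u^\theta(da')=O(\delta S).
$$

On $\mathcal N$, the ratio $\pi_u^f/\pi_u^\theta$ is proportional to $e^{\Phi_u}$. So the double integral equals $\pi_u^f(\mathcal N)\pi_u^\theta(\mathcal N)D_u$, where $D_u\ge0$ is the symmetrized Kullback–Leibler divergence between the two laws conditioned on $\mathcal N$. Consequently,

$$
D_u=O_P(\delta S). \tag{7.7}
$$

If $S=O(t)$, Pinsker's inequality finishes the proof.

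*Step 4: $S=O(t)$.* Suppose instead that $S/t\to\infty$ along a subsequence. Under either of the two conditioned laws, their log likelihood ratio has mean absolute value at most $D_u+2$. Let $a',b'$ be uniform colors, independent of each other and of $Z$. By (7.7) and (3.1),

$$
\Phi_u(Z(u))-\Phi_u(a')=o_P(S),\qquad u\in B_1. \tag{7.8}
$$

Put $(a,b)=(Z(0),Z(e))$, and regard $H=H_{\{0,e\}}$ as a function of the two colors. By (7.8), both $H(a',b)$ and $H(a,b')$ equal $H(a,b)+o_P(S)$. By Markov's inequality and (7.3), with probability tending to one,

$$
H(a',b')\le\log\mathcal Z_{\{0,e\}}+t\le H(a,b)+2t .
$$

Only the edge $\{0,e\}$ involves both colors. It follows that the positive part of

$$
\Gamma=g_e(a',b')-g_e(a',b)-g_e(a,b')+g_e(a,b)
$$

is $o_P(S)$. By (7.2), this remains true when all four colors are independent and uniform. In that case $\Gamma$ has mean zero and $|\Gamma|\le CS$, so $E|\Gamma|=o(S)$. Averaging over $a'$ and $b'$ gives

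$$
g_e(a,b)=\varphi_e(a)+\varphi_{-e}(b)+o(S)\quad\text{in }L^1(\lambda^2),
$$

where now $\varphi_e(a)=\int g_e(a,\cdot)\,d\lambda-\frac12\int g_e\,d\lambda^2$.

Put $U=\sum_e\varphi_e$. By (7.8), $\Phi_0(a')-\Phi_0(b')=o_P(S)$, and hence $U(a')-U(b')=o_P(S)$. Since $|U|\le CS$, we get $U-\int U\,d\lambda=o(S)$ in $L^1(\lambda)$.

The functions $\varphi_e-(U-\int U\,d\lambda)/k$ define a change of gauge after which $h_e/S\to0$ in measure. So $S_*=o(S)$, which contradicts $S\le2S_*$. ∎

### 7.3. Proof of Theorem 4.1(b)

We choose $\delta$ small in terms of $\varepsilon$, then $\kappa>0$ small in terms of $\delta$, and finally $L$ large. Constants $C$ in this subsection do not depend on these three choices. All limits are uniform in $Q$.

Place translates of $\{1,\dots,L\}^d$ in $\mathcal S^{\rm int}$ at mutual distances greater than $\rho$, so that they cover all but $CN/L$ sites. Call them *patches*, and call the rest of $\mathcal S$ the *skeleton*. Let $Q_\sigma$ be the conditional law given the skeleton colors $\sigma$. Under $Q_\sigma$ the patches are independent.

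Fix $j$ and $e$. Let $\mu_i(a,b)$ be the $Q_\sigma$-expected number of sites $s\in\mathcal C_j$ in patch $i$ with $(Y(s),Y(s+e))=(a,b)$. Put $\mu=\sum_i\mu_i$. Call such a site *frozen* if its observed pair satisfies $\mu_i(a,b)>\kappa^2\mu(a,b)$.

**Lemma 7.2.** *For large $L$, the $Q$-probability that (T3) and (T4) hold and at least $\kappa N$ sites are frozen tends to zero.*

*Proof.* Consider the class of an array $y$ that satisfies (T3) and (T4). We count its members with at least $\kappa N$ frozen sites.

There are at most $q^{CN/L}$ skeletons. Given the skeleton, a color pair can be frozen in at most $\kappa^{-2}$ patches. At most $N$ color pairs occur at lag $e$ in the class. Thus there are at most $2^{NL^d/\kappa^2}$ possibilities for the frozen sites together with their pairs.

Fix a home in $y$ for each tile. The colors of a member of the class on a patch and its boundary then define a valid scheme, which in turn determines those colors. Each frozen site prescribes the scheme on one edge. By (T4), the number of members being counted is at most

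$$
2^{NL^d/\kappa^2}\,q^{\eta(kN/2-\kappa N)+CN/L}.
$$

By (T3), this is a vanishing fraction of the class when $L>(C+1)/(\eta\kappa)$. Since $Q$ is uniform on each class, the lemma follows. ∎

We now divide the skeletons into four cases. A count summed over patches has $Q_\sigma$-variance at most $L^d$ times its mean. We apply Chebyshev's inequality to such counts without further comment.

*Case 1: Some color has expected count greater than $4KA$.* Then (T1) fails with $Q_\sigma$-probability tending to one.

*Case 2: For some $j,e$, the expected number of frozen sites exceeds $2\kappa N$.* Then at least $\kappa N$ sites are frozen with $Q_\sigma$-probability tending to one. By Lemma 7.2, these skeletons contribute $o(1)$ to the probability of retaining $\theta$.

*Case 3: Neither case above holds, and for some $j,e$,*

$$
\Big\|E_\sigma\sum_s R(s)\otimes\mathbf 1_{Y(s+e)}\Big\|_1\ge\delta N, \tag{7.9}
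$$

*where the sum is over the sites of $\mathcal C_j$ in patches.*

Put $\mu'=\sum_i\mu_i\,\mathbb I\{\mu_i\le\kappa^2\mu\}$, entrywise. *Keep* a site of $\mathcal C_j$ if it lies in a patch, is not frozen, and has a pair at which $\mu'\ge\kappa\mu$. The expected number of sites of $\mathcal C_j$ in patches that are not kept is at most $3\kappa N$.

Let $U_i$ and $V_i$ be the sums of $\mathbf 1_{Y(s)}\otimes\mathbf 1_{Y(s+e)}$ and of $\pi_s^\theta\otimes\mathbf 1_{Y(s+e)}$ over the kept sites of patch $i$. The vectors $X_i=U_i-V_i$ are independent. Write $u_i,v_i,M_i$ for the means of $U_i,V_i,X_i$, and $u,v,M$ for their sums over $i$. Let $\|\cdot\|$ be the Euclidean norm on $\mathbb R^{q\times q}$.

By (7.9), $\|M\|_1\ge(\delta-6\kappa)N$. Since Case 1 is excluded, each entry of $v$ is at most $4K^2A/q$. Thus

$$
\|M\|\ge\delta A/2,\qquad \|v\|\le4K^2A,\qquad \|u\|+\|v\|\le C\|M\|/\delta .
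$$

The rule for keeping sites gives $u_i\le\kappa u$ entrywise. Also $\sum_i\|v_i\|^2\le KL^dA$. For small $\kappa$ and large $q$, therefore,

$$
\sum_i\|M_i\|^2\le\kappa\|u\|^2+KL^dA\le\|M\|^2/4. \tag{7.10}
$$

So $\widetilde T=\sum_{i\ne i'}\langle X_i,X_{i'}\rangle$ has mean at least $3\|M\|^2/4$.

By the Cauchy–Schwarz inequality, the covariance matrix $\Sigma_i$ of $X_i$ satisfies $\Sigma_i\preceq2L^d\,{\rm diag}(u_i+v_i)$. Also $|M-M_i|\le u+v$ entrywise. Hence

$$
\begin{aligned}
{\rm Var}\,\widetilde T&=4\sum_i{\rm Var}\langle X_i,M-M_i\rangle+2\sum_{i\ne i'}{\rm tr}(\Sigma_i\Sigma_{i'})\\
&\le8L^d\|u+v\|^3+8L^{2d}\|u+v\|^2=o(\|M\|^4).
\end{aligned}
$$

With probability tending to one, then, $\widetilde T\ge\delta^2A^2/8$, and at most $(4\kappa+C/L)N$ sites of $\mathcal C_j$ are not kept.

The terms of $T_{je}$ that are absent from $\widetilde T$ involve either a site that is not kept or two sites in one patch. Each term is at least $-2K/q$. On (T1), each site has at most $2KA$ partners with the same neighbor color. So on (T1),

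$$
T_{je}\ge\big\{\delta^2/8-C(\kappa+1/L)-o(1)\big\}A^2>\delta^2A^2/10 .
$$

Thus $\theta$ is rejected with $Q_\sigma$-probability tending to one.

*Case 4: None of the above holds.* Then (7.9) fails for every $j$ and $e$. Choose $s$ uniformly among the sites for which $s+B_4$ lies in a patch. These are all but $CN/L$ of the sites. Under $Q_\sigma$, the array $Z=Y(s+\cdot)$ satisfies the hypotheses of Lemma 7.1 with $C(\delta+1/L)$ in place of $\delta$. Hence $E_\sigma\Delta_\theta\le\varepsilon/2$ for small $\delta$ and large $L$.

Up to an error of $C/L$, the variable $\Delta_\theta$ is a sum of independent patch contributions, each of size $O(L^d/N)$. Therefore $Q_\sigma(\Delta_\theta\ge\varepsilon)\to0$.

Averaging the four cases over $\sigma$ proves Theorem 4.1(b). ∎

### 7.4. The remaining proofs

*Proof of Theorem 4.2.* Apply Theorem 4.1 with $\varepsilon/4$ on each cube.

Under the null hypothesis, take a net point within $r$ of the true potential. The expected fraction of cubes that reject it tends to zero. So the model is retained with probability tending to one.

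Under any $Q$, and for each net point $\theta$, the expected fraction of cubes that retain $\theta$ while having discrepancy at least $\varepsilon/4$ tends to zero uniformly. The net has bounded size. Hence, outside an event of vanishing probability, retention of the model implies $\Delta\le\Delta_\theta\le3\varepsilon/4+o(1)$ for some net point $\theta$. ∎

*Proof of Theorem 4.4.* The null analysis of (T1) and (T2) requires only that $A/\log q\to\infty$. In Section 7.3, omit Case 2 and keep all sites of $\mathcal C_j$ in patches. Each entry of $u_i$ is at most $L^dp_q$, so

$$
\sum_i\|u_i\|^2\le L^dp_qN=o(A^2).
$$

This bound replaces the term $\kappa\|u\|^2$ in (7.10). The rest of the argument is unchanged, and a union bound over the net finishes the proof. ∎

*Proof of Corollary 4.5.* Color each observation by its cell, and let $\bar f_\theta$ be $f_\theta$ evaluated at the cell centers. These potentials satisfy (C.1). They satisfy (C.2) because bounded Lipschitz functions form a totally bounded set. Replacing $f_\theta$ by $\bar f_\theta$ changes conditional densities, and hence $\Delta$, by $O(1/q)$.

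Under an alternative the colors obey (1.1), so Theorem 4.1(b) applies. Under the null hypothesis, the conditional cell probabilities are at most $K/q$, which is all that the analysis of (T1), (T3) and (T4) uses. Residuals centered at the exact conditional cell probabilities are conditionally independent within a conclique. Those probabilities differ from the ones given by $\bar f_\theta$ by $O(q^{-2})$, so (T2) is handled as before. The proof of Theorem 4.2 now gives the upper bound.

The proof of Theorem 4.3 uses only the stationarity of $P$ and the bound $K/q$, so it applies to the colors of a stationary null field. Given the colors and any other observations, the null density of an observation within its cell is $1+O(1/q)$ times the uniform density. By the chain rule, replacing the positions within cells by independent uniform variables costs $O(N/q^2)=o(1)$ in Kullback–Leibler divergence. The fields $Q_x$, with uniform positions within cells, therefore give the lower bound. ∎
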